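\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hM}{\widehat M}
\newcommand{\hL}{\widehat L}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}

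\title{Urn Models with Random Replacement Matrices Having Infinite Mean: Phases, Growth Exponents and Limit Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the i.i.d.\ replacement matrices of an irreducible urn have finite mean, the urn grows linearly and its proportion vector converges to the Perron--Frobenius eigenvector. The first moment is known to be necessary for linear growth. We determine what happens without it. The entries of the replacement matrix may have tails of different polynomial orders, and may be dependent or unbalanced. The eigenvalue problem is then replaced by a Bellman equation in the tail indices. We prove that the urn almost surely selects one of finitely many explicit phases, and we find the growth exponent of every color in every phase.

We next prove a functional limit theorem within each phase, with a self-similar limit that does not depend on the initial composition. In particular, the proportion vector converges in distribution whenever the rows are in a domain of normal attraction, or are jointly regularly varying with irreducible tails. We give a necessary and sufficient condition for the limit within a phase to be constant. If it fails, the proportion vector almost surely does not converge in that phase.

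\medskip\noindent
\textit{MSC:} Primary 60F17; secondary 60F15, 60J80, 60G18.

\noindent
\textit{Keywords:} urn model, random replacement matrix, infinite mean, irreducibility, Bellman equation, explosion, spine decomposition, self-similar process.
\end{abstract}

\section{Introduction}

This article determines the asymptotic behavior of irreducible urns whose random replacement matrices have infinite mean and tails of polynomial order. We first recall what is known about urn models and describe our results. We then discuss explosive branching processes, which provide the method.

\subsection{Urn model}
An urn contains nonnegative amounts of $K$ colors. At trial $n$, a color is drawn with probability proportional to its amount. If it is color $i$, the $i$-th row of a random nonnegative matrix $R_n$ is added to the urn. Let $C_n$ be the composition vector after $n$ trials, $S_n$ its total, and $N_n$ the vector counting the draws of each color. The basic problem is to find the behavior of $C_n/S_n$ and the growth rates of $C_n$ and $N_n$.

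For i.i.d.\ matrices with irreducible mean, the classical answer is that $C_n/S_n$ and $N_n/n$ converge to the left Perron--Frobenius eigenvector of the mean, while $S_n/n$ converges to the eigenvalue. This goes back to \citet{AK} and \citet{AN}, and was known there under an $L\log L$ condition. \citet{BH}, \citet{LP} and \citet{Z16} allowed the matrices to depend on the past, assuming at least two moments. \citet{GM19} brought the requirement down to uniform integrability. They obtained convergence in $L^1$ through stochastic approximation with the random step sizes $1/S_n$. Almost sure convergence for i.i.d.\ matrices with only a first moment was then proved by \citet{GM22} and \citet{Z22}.

This theory cannot be pushed further. \citet{Z22} showed that $C_n/n$ has a nonzero limit only if the mean is finite. He also ruled out a strictly positive limit in probability for the proportions when one column has finite mean and another does not. These results do not say what the urn does instead. With infinite mean there is no mean drift, and a single replacement can be comparable to the whole urn, so stochastic approximation does not apply. We know of no earlier description of the growth rates or limit laws of a general irreducible urn in this regime.

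Suppose that a sum of $m$ copies of the $(i,j)$-th entry is of size $m^{1/\alpha_{ij}+o(1)}$. Thus $\alpha_{ij}=1$ for an entry with finite mean, and $\alpha_{ij}$ is the tail index if that index is less than $1$. We show that the urn is governed by the Bellman equation
\[
\theta_i=\min_j\alpha_{ij}(1+\theta_j),\qquad 1\le i\le K.
\]
The minimizing pairs $(i,j)$ form a directed graph. Almost surely the urn selects one strongly connected component of this graph, which we call its \emph{phase}. The phase determines the growth exponents of all colors (Theorem~\ref{thm:exp}). An irreducible urn can thus have several possible winners, and can abandon a color for ever.

Within a phase, under a domain of attraction condition, the normalized composition and count processes converge to a self-similar limit (Theorem~\ref{thm:law}). The limit law of $C_n/S_n$ is degenerate exactly when the largest replacements all point in one direction (Theorem~\ref{thm:dich}). Our matrices are i.i.d. We do not treat slowly varying tails, or infinite means with all $\alpha_{ij}=1$.

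\subsection{Explosive branching process}
We use the continuous time embedding of \citet{AK}. In our setting the embedded process explodes, so the late trials all take place just before the explosion time. That explosion can select a winner in an urn is familiar from Rubin's construction for nonlinear drawing rules; see \citet{Davis}.

For one type, the behavior near explosion has been studied by \citet{Pakes}, \citet{LFZ} and \citet{HJP}. The last article is the closest to ours. It conditions on the explosion time, describes a spine leading to the explosion, and obtains a stationary scaling limit with gamma marginals. For $K=1$, our Proposition~\ref{prop:near} recovers that limit. Whether a multitype process explodes is studied by \citet{CL}. Our spine is a multitype version of the one in \citet{HJP}, and an analogue of the spine of \citet{DH} and \citet{RSZ} for superprocesses conditioned on their extinction time. The new difficulties are that the types live on different scales, that several groups of types compete to cause the explosion, and that the most abundant type need not be in the winning group.

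In Section~\ref{sec:bellman}, we state the assumptions, define the exponents and study an associated differential equation. In Section~\ref{sec:spine}, we construct the spine and find the growth rates near explosion. In Section~\ref{sec:main}, we obtain the scaling limit, and then state and prove the main results. Vectors are row vectors, ordered coordinatewise, with $\ell^1$ norm $|x|$. We write $e_j$ for the coordinate vectors, $\one$ for the vector of ones, and $c^{g}w=(c^{g_j}w_j)_j$ for $c>0$. Constants $c,c'$ may change from line to line.

To summarize, the article contributes an almost sure classification of the growth of irreducible urns with infinite mean, a limit law that takes the place of the Perron--Frobenius law of large numbers, and an exact criterion for a law of large numbers to survive within a phase.

\section{Urn Model and the Bellman Equation}\label{sec:bellman}

\subsection{Assumptions and evolution equation}
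Let $\chi_n=e_i$ if color $i$ is drawn at trial $n$. Then
\[
C_n=C_{n-1}+\chi_nR_n,\qquad N_n=\chi_1+\dots+\chi_n,\qquad S_n=|C_n|.
\]
Let $\mathcal F_n$ be generated by $(\chi_m,R_m)_{m\le n}$. Let $R$ be a copy of $R_1$, and $\mu_i$ the law of its $i$-th row. Call $(i,j)$ an \emph{edge} if $\Prob(R_{ij}>0)>0$. Loops are allowed, and paths and cycles have positive length. Maxima and minima involving $\alpha_{ij}$ run over edges only.

\begin{assum}\label{ass:basic}
The initial composition $C_0=z\in\RR_+^K\setminus\{0\}$ is fixed. The matrices $R_n$ are identically distributed with finite nonnegative entries, and $R_n$ is independent of $(\mathcal F_{n-1},\chi_n)$. Further, $\Prob(\chi_n=e_i\mid\mathcal F_{n-1})=C_{n-1,i}/S_{n-1}$. The urn is irreducible, that is, there is a path from every color to every color.
\end{assum}

For $u\in\RR_+^K$ and $y\ge0$, put
\[
\psi_i(u)=\int(1-e^{-x\cdot u})\,\mu_i(dx),\qquad \psi_{ij}(y)=\psi_i(ye_j).
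\]
Each $\psi_i$ is bounded, nondecreasing, concave and subadditive, and is smooth on $(0,\infty)^K$. In particular,
\begin{equation}\label{eq:sandwich}
\max_j\psi_{ij}(u_j)\le\psi_i(u)\le\sum_j\psi_{ij}(u_j).
\end{equation}

\begin{assum}\label{ass:tail}
For every edge there is $\alpha_{ij}\in(0,1]$ with $\psi_{ij}(y)=y^{\alpha_{ij}+o(1)}$ as $y\downarrow0$. At least one $\alpha_{ij}$ is less than $1$.
\end{assum}

Both assumptions are in force throughout. Since $\psi_{ij}(y)$ is comparable to $y\int_0^{1/y}\Prob(R_{ij}>x)\,dx$, a finite mean gives $\alpha_{ij}=1$, and a tail $x^{-a+o(1)}$ with $a>0$ gives $\alpha_{ij}=\min(a,1)$.

Let $X_i=(X_{ij})_j$, $1\le i\le K$, be independent random walks from $0$ with step laws $\mu_i$, and write $X_i(m)=X_i(\lfloor m\rfloor)$. Markov's inequality, applied to $1-e^{-X_{ij}(m)/y}$ and to $e^{-X_{ij}(m)/y}$, gives
\begin{equation}\label{eq:walk}
\Prob(X_{ij}(m)>y)\le2m\psi_{ij}(1/y),\qquad
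\Prob(X_{ij}(m)\le y)\le e^{1-\lfloor m\rfloor\psi_{ij}(1/y)}.
\end{equation}
By the Borel--Cantelli lemma along powers of $2$ and monotonicity, for every edge,
\begin{equation}\label{eq:walkas}
X_{ij}(m)=m^{1/\alpha_{ij}+o(1)}\quad\text{almost surely.}
\end{equation}

\subsection{Classes and exponents}
The Bellman equation
\begin{equation}\label{eq:bellman}
\theta_i=\min_j\alpha_{ij}(1+\theta_j)
\end{equation}
has a finite positive solution. Indeed, iterate its right side from $0$. The $n$-th iterate at $i$ is the minimum of $\sum_{k=1}^n\prod_{l=1}^k\alpha_{i_{l-1}i_l}$ over paths with $i_0=i$. It increases in $n$. It is bounded, since a path can end by repeating a cycle that contains an index less than $1$. Proposition~\ref{prop:v} will show that the positive solution is unique.

Put $\Delta_{ij}=\alpha_{ij}(1+\theta_j)-\theta_i\ge0$, and call an edge \emph{optimal} if $\Delta_{ij}=0$. A \emph{class} is a strongly connected component of the graph of optimal edges that contains a cycle. A set of colors is \emph{closed} if no optimal edge leaves it. Every color has an outgoing optimal edge, so there is at least one closed class. For a class $\Phi$, let $\overline\Phi$ be the smallest closed set containing it.

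Put $f_{ij}(x)=x/\alpha_{ij}-1$. For a path $\omega$, let $f_\omega$ apply these maps in the order of its edges. Note that $f_{ij}(\theta_i)\le\theta_j$, with equality exactly for optimal edges. The \emph{exponents} of a class $\Phi$ are
\begin{equation}\label{eq:gamma}
\gamma_j=\sup_{i\in\Phi,\ \omega:\,i\to j}f_\omega(\theta_i)^+,\qquad
\kappa_j=\max_i\frac{\gamma_i}{\alpha_{ij}},\qquad \gamma_*=\max_j\gamma_j .
\end{equation}
The colors in $A=\{j:\gamma_j>0\}$ are called \emph{active}. An edge between active colors is \emph{tight} if $f_{ij}(\gamma_i)=\gamma_j$. All these notions depend on $\Phi$.

\begin{lemma}\label{lem:graph}
The following statements hold.
\begin{enumerate}[(i)]
\item If $\omega$ is a cycle at $j$ and $x<\theta_j$, then $f_\omega(x)<x$.
\item The supremum in \eqref{eq:gamma} is attained. We have $\gamma_j=(\kappa_j-1)^+\le\theta_j$, and $\gamma_j=\theta_j$ exactly for $j\in\overline\Phi$.
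\item Every active color can be reached from every color of $\Phi$ by tight edges.
\item If $\Phi$ is closed, no tight edge enters $\Phi$ from outside, and no cycle outside $\Phi$ consists of tight edges.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $f_\omega$ is affine with slope at least $1$, and $f_\omega(\theta_j)\le\theta_j$. This settles the case of slope greater than $1$. If the slope is $1$, then $f_\omega$ subtracts the length of $\omega$.

Along a path started with the value $\theta_i$, the value at each color $l$ is at most $\theta_l$, with equality exactly when all edges so far are optimal. By (i), deleting a cycle does not lower the final value. So paths of length at most $K$ suffice, and the comparison with $\theta$ follows. Extending a path by one edge gives $\gamma_j\ge f_{ij}(\gamma_i)$. Since the maps are strictly increasing and send nonpositive values to negative ones, a maximizing path to an active color has only tight edges. Optimal edges within $\Phi$ are also tight. This proves (ii) and (iii).

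If $(i,j)$ is tight and $j\in\Phi$, then $\gamma_i=\alpha_{ij}(1+\theta_j)\ge\theta_i$, so $i\in\overline\Phi$. Together with (i) and (ii), this proves (iv).
\end{proof}

\subsection{Some useful results}\label{sub:useful}
We use three standard facts.

First, let $b$ be positive and continuous on $(0,\infty)$, and regularly varying at $0$ with index $-\gamma<0$. Karamata's theorem gives $\int_0^tds/b(s)\sim t/((1+\gamma)b(t))$ as $t\downarrow0$. For any $s_0$, Potter's bounds give
\begin{equation}\label{eq:potter}
c\,(s'/s)^{\gamma/2}\le b(s)/b(s')\le c'\,(s'/s)^{2\gamma},\qquad 0<s\le s'\le s_0.
\end{equation}
See \citet[Chapter~1]{BGT}, also for asymptotic inverses and smooth versions of regularly varying functions.

Second, suppose that sums of $m_n\to\infty$ i.i.d.\ vectors in $\RR_+^K$, with laws depending on $n$, converge in distribution to $\xi$. Then
\begin{equation}\label{eq:LK}
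-\log\Exp e^{-w\cdot\xi}=\ell\cdot w+\int(1-e^{-x\cdot w})\,\nu(dx)
\end{equation}
for a drift $\ell\ge0$ and a L\'evy measure $\nu$. Moreover, $m_n$ times the law of a summand converges vaguely to $\nu$ away from $0$, and the partial sum processes converge to the corresponding L\'evy process in the Skorohod $J_1$ topology. See \citet[Chapters~15 and~16]{Kal}.

Third, if differentiable concave functions on an open convex set converge pointwise to a differentiable function, then they and their gradients converge locally uniformly.

\subsection{Normalizing functions}
The almost sure exponents need no further assumption. For limit laws we need the rows to be in a domain of attraction, on the scales dictated by the phase.

\begin{defn}\label{def:scal}
A closed class $\Phi$ is \emph{scalable} if there are positive continuous functions $b_j$ on $(0,\infty)$, $j\in A$, regularly varying at $0$ with indices $-\gamma_j$, such that the following hold as $\eps\downarrow0$. Here $\beta_j(\eps)=b_j(\eps)/\eps$ and $b=\max_{j\in A}b_j$.
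\begin{enumerate}[(i)]
\item For $i\in A$, the vector $\big(X_{ij}(b_i(\eps))/\beta_j(\eps)\big)_{j\in A}$ converges in distribution to a vector $\xi_i$.
\item Call $(i,j)$ \emph{live} if $\Prob(\xi_{ij}>0)>0$. Every active color can be reached from every color of $\Phi$ by a path of live edges.
\item Each ratio $b_j(\eps)/b(\eps)$ has a limit $d_j$.
\end{enumerate}
\end{defn}

By \eqref{eq:walkas}, a coordinate in (i) tends to $0$ unless $(i,j)$ is tight. So live edges are tight.

We say that the rows are \emph{attracted} if there are functions $a_{ij}$, regularly varying at $\infty$ with indices $1/\alpha_{ij}$, such that for each $i$ the vector $(X_{ij}(m)/a_{ij}(m))_j$, indexed by the edges leaving $i$, converges in distribution to a vector with positive coordinates. The attraction is \emph{normal} if $a_{ij}(m)=m^{1/\alpha_{ij}}$. For instance, it is normal if every entry has either finite mean or a tail $\sim c_{ij}x^{-\alpha_{ij}}$ with $c_{ij}>0$ and $\alpha_{ij}<1$, and entries of the second kind in a row are independent.

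\begin{prop}\label{prop:scal}
A closed class $\Phi$ is scalable in each of the following cases.
\begin{enumerate}[(a)]
\item The rows are normally attracted.
\item The rows are attracted, each active color has just one incoming tight edge, and just one color attains $\gamma_*$.
\item There is a function $a$, regularly varying with index $1/\alpha>1$, such that each $X_i(m)/a(m)$ converges in distribution, and the pairs $(i,j)$ with nonzero limit form a strongly connected graph. In this case the only class is $\{1,\dots,K\}$, and we may take all $d_j=1$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), take $b_j(\eps)=\eps^{-\gamma_j}$. All tight edges are then live, and Lemma~\ref{lem:graph}(iii) applies.

In (b), it likewise suffices to solve $b_j=\eps a_{ij}(b_i)$ along the tight edges. By Lemma~\ref{lem:graph}, these form one cycle through $\Phi$, with trees growing out of it. On the trees the equations define $b_j$ recursively. For the cycle, replace $a_{ij}$ by an asymptotically equivalent function such that $x\mapsto\log a_{ij}(e^x)$ is smooth, with derivative uniformly close to $1/\alpha_{ij}$ and tending to it at $\infty$. Consider $x_j=\log a_{ij}(e^{x_i})-t$. A cycle of optimal edges contains an index less than $1$, so the composed map has slope uniformly greater than $1$. There is therefore a unique smooth solution $x(t)$. Its derivative solves a small perturbation of the nonsingular system $\theta_j=\theta_i/\alpha_{ij}-1$. Hence $x_j(t)\to\infty$, and then $x_j'(t)\to\theta_j$. Take $b_j(e^{-t})=e^{x_j(t)}$.

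In (c), \eqref{eq:walkas} gives $\alpha_{ij}\ge\alpha$, with equality where the limit is nonzero. So $\theta_i=\alpha/(1-\alpha)$ for all $i$, and all colors form one class. Take all $b_j$ equal to a regularly varying solution of $a(b)/b\sim1/\eps$.
\end{proof}

\begin{remark}
When indices tie, some compatibility of the slowly varying factors is needed for a limit law. Let both rows of a $2\times2$ matrix be the same pair of independent variables, whose tails are regularly varying with the same index less than $1$ and have an oscillating ratio. Then $C_n$ is a random walk, and $C_n/S_n$ has different limit laws along different subsequences.
\end{remark}

\subsection{Differential equation}
The role of the mean differential equation is taken by $v'=\psi(v)$, started from $0$, where $\psi$ is not Lipschitz. We begin with a comparison principle.

\begin{lemma}\label{lem:comp}
Let $\phi:\RR_+^k\to\RR_+^k$ have nondecreasing concave coordinates, and let $\iota:[0,t_0]\to\RR_+^k$ be nondecreasing. Let $x,y:[0,t_0]\to\RR_+^k$ be continuous, and $C^1$ on $(0,t_0]$, where $y$ has positive coordinates. If $x(0)\le y(0)$, $x'\le\phi(x)+\iota$ and $y'\ge\phi(y)+\iota$, then $x\le y$.
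\end{lemma}
\begin{proof}
The shift $y_\delta=y(\delta+\cdot)$ satisfies the same conditions and is bounded away from the boundary of the orthant. We have $(x-y_\delta)'\le\phi(x\vee y_\delta)-\phi(y_\delta)$, and $\phi$ is locally Lipschitz in the open orthant. Gronwall's inequality gives $|(x-y_\delta)^+|=0$. Let $\delta\downarrow0$.
\end{proof}

For $\lambda\in(0,\infty)^K$, let $u_t(\lambda)$ solve $u'=\psi(u)$ from $\lambda$. By the lemma, the limit $v(t)=\lim_{\lambda\downarrow0}u_t(\lambda)$ exists. It solves $v'=\psi(v)$ with $v(0)=0$.

\begin{prop}\label{prop:v}
As $t\downarrow0$, $v_i(t)=t^{1+\theta_i+o(1)}$ and $v_i'(t)=t^{\theta_i+o(1)}$.
\end{prop}
\begin{proof}
For $w_i(t)=t^{c(1+\theta_i)}$, \eqref{eq:sandwich} and \eqref{eq:bellman} give $\psi_i(w(t))=t^{c\theta_i+o(1)}$, whereas $w_i'(t)$ is a constant times $t^{c\theta_i+c-1}$. For small $t$, therefore, $w'\le\psi(w)$ if $c>1$, and $w'\ge\psi(w)$ if $0<c<1$. Lemma~\ref{lem:comp} gives $w\le u(\lambda)$ for all $\lambda$ in the first case, and $v\le w$ in the second. Let $c\to1$. The estimate of $v'$ follows from the equation.
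\end{proof}

In particular $v(t)$ is positive for $t>0$, $u_t(v(s))=v(t+s)$, and $v_i(t)\to\infty$ as $t\to\infty$. Below, a vector indexed by a set $F$ of colors is extended by zero.

\begin{prop}\label{prop:sharp}
Let $F$ be a closed set. Let $b_j$, $j\in F$, be positive, continuous and regularly varying at $0$ with indices $-\theta_j$. Suppose that, for $i\in F$ and $w\in\RR_+^F$,
\[
b_i(\eps)\,\psi_i\big((\eps w_j/b_j(\eps))_{j\in F}\big)\to\Psi_i(w),
\]
where $\Psi_i$ is continuous and $\Psi_i(\one)>0$. Then there is $w^*\in(0,\infty)^F$, depending only on $\Psi$ and $\theta$, such that, for $j\in F$ and $t\downarrow0$,
\[
v_j(t)\sim w_j^*\,t/b_j(t),\qquad v_j'(t)\sim(1+\theta_j)w_j^*/b_j(t).
\]
\end{prop}
\begin{proof}
The convergence is locally uniform by monotonicity. Replacing $\eps$ by $c\eps$ gives $\Psi_i(c^{1+\theta}w)=c^{\theta_i}\Psi_i(w)$. So the monotone map $w\mapsto(\Psi_i(w)/(1+\theta_i))_i$ moves $c^{1+\theta}\one$ up for small $c$ and down for large $c$. Monotone iteration yields a positive fixed point $w^*$.

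Put $w_j(t)=(1+\theta_j)w_j^*\int_0^tds/b_j(s)\sim w_j^*t/b_j(t)$. Then $\psi_i(w(t))\sim w_i'(t)$ for $i\in F$. The restriction $v_F$ satisfies
\[
\psi_i(v_F)\le v_i'\le\psi_i(v_F)+\iota_i,\qquad \iota_i(t)=\sum_{l\notin F}\psi_{il}(v_l(t)).
\]
Since no optimal edge leaves $F$, Proposition~\ref{prop:v} gives $\iota_i=o(w_i')$. For $0<\delta<1$, Lemma~\ref{lem:comp} now gives $w((1-\delta)t)\le v_F(t)\le w((1+\delta)t)$ for small $t$. Regular variation proves the first claim, and the last display then proves the second.
\end{proof}

\section{Urn Model as an Explosive Branching Process}\label{sec:spine}

\subsection{Embedding}
Let $\Pi_1,\dots,\Pi_K$ be independent unit Poisson processes, independent of the walks $X_i$. Define, one jump at a time,
\begin{equation}\label{eq:embed}
Z(t)=z+\sum_iX_i(M_i(t)),\qquad M_i(t)=\Pi_i(L_i(t)),\qquad L_i(t)=\int_0^tZ_i(s)\,ds.
\end{equation}
Thus color $i$ is drawn, and the row $x$ added, at rate $Z_i\,\mu_i(dx)$. If $\tau_n$ is the time of the $n$-th draw, we may take $(C_n,N_n)=(Z(\tau_n),M(\tau_n))$. Put $\zeta=\lim\tau_n$. By the strong law for $\Pi_i$, almost surely either $M_i$ and $L_i$ are both bounded on $[0,\zeta)$, or $M_i/L_i\to1$.

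For positive $\lambda$, the process $s\mapsto\exp(-Z(s)\cdot u_{t-s}(\lambda))$, stopped at $\tau_n$, is a bounded martingale. If $\zeta<\infty$, then $|Z(s)|\to\infty$ as $s\uparrow\zeta$. Letting $n\to\infty$ therefore gives
\begin{equation}\label{eq:laplace}
\Exp\big(e^{-\lambda\cdot Z(t)};\,t<\zeta\big)=e^{-z\cdot u_t(\lambda)}.
\end{equation}
Letting $\lambda\downarrow0$, we get $\Prob(\zeta>t)=e^{-z\cdot v(t)}$. So $\zeta$ is finite, with density
\[
p(z,T)=z\cdot v'(T)\,e^{-z\cdot v(T)}.
\]
A hat denotes time measured backwards from the explosion. For example, $\hZ(s)=Z((\zeta-s)^+)$.

\subsection{Spine}
Fix $T>0$. Under a law $\QQ_T$, we run a process $(Z,M,\sigma)$ on $[0,T)$, where the \emph{spine} $\sigma$ is a color. Initially $Z=z$, $M=0$, and $\sigma=j$ with probability proportional to $z_jv_j'(T)$. With $v$ and its derivatives evaluated at the remaining time $s=T-t$, there are two kinds of draws.
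\begin{itemize}
\item An \emph{ordinary draw} of color $i$, with row $x$, occurs at rate $Z_ie^{-x\cdot v}\mu_i(dx)$.
\item When $\sigma=i$, a \emph{spine draw} of color $i$, with row $x$, occurs and moves $\sigma$ to $j$ at rate $(x_jv_j'/v_i')\,e^{-x\cdot v}\mu_i(dx)$.
\end{itemize}
Either kind adds $x$ to $Z$ and $e_i$ to $M$. The spine and its rows evolve autonomously. The rate of spine draws from $i$ to $j$, including $j=i$, is
\begin{equation}\label{eq:q}
q_{ij}(s)=\frac{\partial_j\psi_i(v)\,v_j'}{v_i'}\le\frac{v_j'}{v_j}\,\frac{\psi_{ij}(v_j)}{v_i'}=s^{-1+\Delta_{ij}+o(1)}
\end{equation}
for an edge, and zero otherwise. Here we used $ye^{-y}\le1-e^{-y}$ and Proposition~\ref{prop:v}. Also $\sum_jq_{ij}=v_i''/v_i'$.

\begin{prop}\label{prop:spine}
Under $\QQ_T$, the process $(Z,M)$ has the law of \eqref{eq:embed} given $\zeta=T$. For $t<T$ and an event $B$ determined by $(Z,M)$ up to time $t$,
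\begin{equation}\label{eq:density}
\QQ_T(B,\ \sigma(t)=j)=\frac{\Exp\big(Z_j(t)\,v_j'(T-t)\,e^{-Z(t)\cdot v(T-t)};\,B,\ t<\zeta\big)}{p(z,T)}.
\end{equation}
\end{prop}
\begin{proof}
Fix a finite history of times, colors and rows of draws in $[0,t]$. Let $\ell_j(t)$ be its density under $\QQ_T$, jointly with $\{\sigma(t)=j\}$, divided by its density under $\Prob$. We claim that $\ell_j=Z_jv_j'e^{-Z\cdot v}/p(z,T)$. This holds at time $0$. Between draws, comparison of the total rates gives $d\ell_j/dt=(Z\cdot v'-v_j''/v_j')\ell_j$, which preserves the formula. A draw of color $i$ with row $x$ changes $\ell_j$ to
\[
e^{-x\cdot v}\Big(\ell_j+\ell_i\,\frac{x_jv_j'}{Z_iv_i'}\Big)=\frac{(Z_j+x_j)\,v_j'\,e^{-(Z+x)\cdot v}}{p(z,T)},
\]
which proves the claim.

By \eqref{eq:laplace}, $\Exp(e^{-Z(t)\cdot v(T-t)};t<\zeta)=e^{-z\cdot v(T)}$. Differentiating in $T$ shows that the finite histories carry all the mass of $\QQ_T$, and \eqref{eq:density} follows. Summing over $j$ gives the density $p(Z(t),T-t)/p(z,T)$. By the Markov property, this is the density for conditioning on $\zeta=T$.
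\end{proof}

We enlarge the probability space so that it also carries the spine and its draws, with law $\QQ_T$ given $\zeta=T$.

\begin{lemma}\label{lem:phase}
Almost surely, the spine eventually stays in one class $\Phi_\infty$, and
\begin{equation}\label{eq:lower}
\max_{j\in\Phi_\infty}s^{1+\theta_j}\hZ_j(s)\ge s^{o(1)}\quad\text{as }s\downarrow0.
\end{equation}
The event $\Omega_\Phi=\{\Phi_\infty=\Phi\}$ has positive probability if $\Phi$ is closed. If the rows are normally attracted, it has probability zero for every other class.
\end{lemma}
\begin{proof}
We work under $\QQ_T$. Starting at color $i$ with remaining time $r$, the spine makes no draw until remaining time $s$ with probability $v_i'(s)/v_i'(r)$. For $r=s^{1-\delta}$ this is $s^{\delta\theta_i+o(1)}$. By the Borel--Cantelli lemma along dyadic $s$, there are infinitely many spine draws, and their remaining times $s_k\downarrow0$ satisfy $\log s_{k+1}/\log s_k\to1$. By \eqref{eq:q}, the rates along nonoptimal edges are integrable at $0$. So eventually only optimal edges are used, and the spine settles in a class.

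Let $\alpha_{ij}<1$, $0<\delta<1$ and $y=s^{-1-\theta_j+\delta}$. Since $\Exp(R_{ij};R_{ij}\le y)\le2y\psi_{ij}(1/y)$, spine draws from $i$ to $j$ with $x_j\le y$ have rate at most
\[
2y\,\psi_{ij}(1/y)\,v_j'/v_i'=s^{-1+\Delta_{ij}+\delta(1-\alpha_{ij})+o(1)}.
\]
Hence there are only finitely many of them. Along an optimal edge of index $1$, $\theta$ strictly decreases. So any $K$ consecutive optimal edges include one of index less than $1$. Applying the last bound to the $K$ spine draws preceding remaining time $s$ gives \eqref{eq:lower}.

Let $\Phi$ be closed. By irreducibility and \eqref{eq:density}, the spine is in $\Phi$ at time $T/2$ with positive probability. Its rate of leaving $\Phi$ is integrable, so it stays there with positive probability.

If the rows are normally attracted, apply Proposition~\ref{prop:sharp} to the set of all colors, with $b_j(\eps)=\eps^{-\theta_j}$. By \eqref{eq:LK}, the limit $\Psi$ has $\partial_j\Psi_i>0$ for every optimal edge. Convergence of gradients gives $sq_{ij}(s)\to\partial_j\Psi_i(w^*)\Psi_j(w^*)/\Psi_i(w^*)$. In the time $\log(1/s)$, the spine therefore has convergent rates, with positive limits along all optimal edges. It leaves a class that is not closed within unit time with probability bounded below, and so cannot settle there.
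\end{proof}

\subsection{Negligibility of other classes}
We must show that the spine accounts for the explosion, so that no other class comes close to exploding at the same time. For a closed set $F$ and $0<a<1$, put
\[
G(F,a)=\{a\le\zeta\le1/a,\ \hs(s)\in F\text{ for all }s\le a\}.
\]
Fix $\Delta\in(0,1]$ not exceeding any positive $\Delta_{ij}$.

\begin{lemma}\label{lem:mean}
As $s\downarrow0$, the quantity $\Exp\big(\hZ_j(s)v_j'(s);G(F,a)\big)$ is at most $s^{-1+o(1)}$ for every $j$, and at most $s^{-1+\Delta/2+o(1)}$ for $j\notin F$. It is $O(1/s)$ if $v_l'(s)/v_l(s)=O(1/s)$ for all $l\in F$.
\end{lemma}
\begin{proof}
Condition on $\zeta$ and on the spine with its rows. These determine $G(F,a)$. Let $m_j(s)$ be the conditional mean of $\hZ_j(s)v_j'(s)$. Ordinary draws increase $Z_j$ at mean rate $\sum_iZ_i\partial_j\psi_i(v)$, which is linear in $Z$ with locally bounded coefficients. Between spine draws we thus have
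\[
-m_j'=\sum_im_iq_{ij}-m_j\sum_lq_{jl}.
\]
This equation preserves $|m|$. A spine draw with row $x$ adds $x_lv_l'$ to $m_l$.

When the spine is at $i$, the mean rate of these additions to $m_l$ is, by the Cauchy--Schwarz inequality,
\[
\frac1{v_i'}\int x_lv_l'\,(x\cdot v')\,e^{-x\cdot v}\mu_i(dx)\le\sum_j\sqrt{D_{il}D_{ij}},
\qquad D_{il}:=\frac1{v_i'}\int(x_lv_l')^2e^{-x\cdot v}\mu_i(dx).
\]
Since $y^2e^{-y}\le2(1-e^{-y})$, for every edge,
\[
D_{il}\le2\Big(\frac{v_l'}{v_l}\Big)^2\frac{\psi_{il}(v_l)}{v_i'}=s^{-2+\Delta_{il}+o(1)}.
\]
The initial value and the remaining times in $[a,1/a]$ contribute a constant to $\Exp(|m(s)|;G(F,a))$. For smaller remaining times only $i\in F$ matters. Integration gives the first bound. Under the extra hypothesis, $D_{il}=O(s^{-2})$ for all $i\in F$ and all $l$, because $\psi_{il}(v_l)\le v_i'$ and edges leaving $F$ have $\Delta_{il}>0$. This gives the third bound.

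The sum $\sum_{l\notin F}m_l$ increases in two ways. At remaining time $r$, spine draws from $F$ add to it at mean rate at most $r^{-2+\Delta/2+o(1)}$. The flow out of $F$ has rate at most $|m(r)|\,r^{-1+\Delta+o(1)}$, by \eqref{eq:q}. Using the first bound and integrating gives the second.
\end{proof}

\begin{prop}\label{prop:growth}
Almost surely on $\Omega_\Phi$, for every color $j$, as $s\downarrow0$,
\[
1+\hM_j(s)=s^{-\gamma_j+o(1)},\qquad1+\hZ_j(s)=s^{-\kappa_j+o(1)}.
\]
\end{prop}
\begin{proof}
The second claim follows from the first by \eqref{eq:walkas} and \eqref{eq:embed}.

For the lower bound, let $s\downarrow0$ along any sequence. By \eqref{eq:lower}, along a subsequence some fixed $i\in\Phi$ has $\hZ_i(s)\ge s^{-1-\gamma_i+o(1)}$. Whenever this holds for an active $i$, the inequality $\hL_i(s/2)\ge s\hZ_i(s)/2$ gives $\hM_i(s/2)\ge s^{-\gamma_i+o(1)}$. For a tight edge $(i,j)$, \eqref{eq:walkas} then gives $\hZ_j(s/2)\ge s^{-1-\gamma_j+o(1)}$. By Lemma~\ref{lem:graph}(iii), $\hM_j(2^{-K-1}s)\ge s^{-\gamma_j+o(1)}$ for all active $j$, as required.

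For the upper bound, put $\bar\gamma_j=\limsup_{s\downarrow0}\log(1+\hM_j(s))/\log(1/s)$. The events $G(\overline\Phi,a)$ cover $\Omega_\Phi$. Lemma~\ref{lem:mean}, Markov's inequality and the Borel--Cantelli lemma along dyadic $s$ give $\hZ_j(s)\le s^{-1-\theta_j+o(1)}$, with an extra factor $s^{\Delta/2}$ outside $\overline\Phi$. After integration,
\[
\bar\gamma_j\le\theta_j\ \text{ for all }j,\qquad\bar\gamma_j<\theta_j\ \text{ for }j\notin\overline\Phi.
\]
Also \eqref{eq:walkas} and \eqref{eq:embed} give $\bar\gamma_j\le\max_if_{ij}(\bar\gamma_i)^+$. So if $\bar\gamma_j>0$, there is an edge $(i,j)$ with $\bar\gamma_j\le f_{ij}(\bar\gamma_i)$, and necessarily $\bar\gamma_i>0$. Follow such edges backwards. By Lemma~\ref{lem:graph}(i), no color outside $\overline\Phi$ can repeat. Hence we reach some $i\in\overline\Phi$, where $\bar\gamma_i\le\theta_i=\gamma_i$. Going forward again and using $f_{kl}(\gamma_k)\le\gamma_l$ gives $\bar\gamma_j\le\gamma_j$.
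\end{proof}

The vector $\gamma$ determines $\overline\Phi=\{j:\gamma_j=\theta_j\}$, and hence $\Phi$. Thus $\Phi_\infty$ is almost surely a function of the path of $(Z,M)$.

\section{Analysis of Urn Models near Explosion}\label{sec:main}

Until Subsection~\ref{sub:main}, fix a scalable closed class $\Phi$. Fix also an event $B\subset\Omega_\Phi$ of positive probability, determined by the path of $(Z,M)$, and write $\Prob_B=\Prob(\,\cdot\mid B)$.

It is convenient to give the inactive colors a scale too. Choose $0<\eta<\min\alpha_{ij}$. Put $g_j=\gamma_j$ for $j\in A$. For $j\notin A$, put $g_j=\eta$, $b_j(\eps)=\eps^{-\eta}$, $\beta_j(\eps)=\eps^{-1-\eta}$ and $d_j=0$. Then $g_j<\theta_j$ outside $\Phi$. By \eqref{eq:walkas}, Definition~\ref{def:scal}(i) extends to all colors, with $\xi_{ij}=0$ if $i$ or $j$ is inactive. Indeed, $g_i/\alpha_{ij}\le1$ for all such edges. Taking Laplace transforms,
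\[
\psi_i^\eps(w):=b_i(\eps)\,\psi_i\big((w_j/\beta_j(\eps))_j\big)\longrightarrow\Psi_i(w):=-\log\Exp e^{-w\cdot\xi_i}.
\]
The convergence is locally uniform, and holds for gradients in the open orthant. Regular variation gives
\begin{equation}\label{eq:hom}
\Psi_i(c^{1+g}w)=c^{g_i}\Psi_i(w).
\end{equation}
By \eqref{eq:LK}, $\partial_j\Psi_i$ is nonincreasing and continuous on $\{w_j>0\}$. It is positive for live edges and zero otherwise.

The function $v_j^\eps(r)=\beta_j(\eps)v_j(\eps r)$ solves $(v^\eps)'=\psi^\eps(v^\eps)$. By Proposition~\ref{prop:v} and Proposition~\ref{prop:sharp} with $F=\Phi$, it converges, with its derivative, to
\[
V_j(r)=w_j^*\,r^{1+\theta_j}\quad(j\in\Phi),\qquad V_j(r)=0\quad(j\notin\Phi),
\]
and $V'=\Psi(V)$. We study the rescaled processes
\[
Y_j^\eps(r)=\hZ_j(\eps r)/\beta_j(\eps),\qquad U_j^\eps(r)=\hM_j(\eps r)/b_j(\eps),\qquad r>0.
\]

\subsection{Tightness}
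\begin{lemma}\label{lem:tight}
Under $\Prob_B$, for each $r>0$, the vectors $Y^\eps(r)$ and $U^\eps(r)$ are tight as $\eps\downarrow0$. Their inactive coordinates tend to $0$.
\end{lemma}
\begin{proof}
The last claim follows from Proposition~\ref{prop:growth}. By regular variation it suffices to take $r=1$.

Let $G$ be the part of $\Omega_\Phi\cap G(\Phi,a)$ on which, for all $s\le\zeta$, we have $\hM_j(s)\le2\hL_j(s)+1/a$ for all $j$, and $X_{ij}(\hM_i(s))\le\beta_j(s)/a$ for every edge into an active $j$ that is not tight. By Proposition~\ref{prop:growth}, these events exhaust $\Omega_\Phi$ almost surely as $a\downarrow0$. Call a nonnegative process $W$ \emph{moderate} if $\sup_{s\le1/a}\Exp(W(s)^\delta;G)<\infty$ for some $\delta\in(0,1]$. We show that $\hZ_j/\beta_j$ and $\hM_j/b_j$ are moderate for $j\in A$.

For $j\in\Phi$, the process $\hZ_j/\beta_j$ is moderate by Lemma~\ref{lem:mean} and Proposition~\ref{prop:sharp}.

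If $\hZ_j/\beta_j$ is moderate, so is $\hM_j/b_j$. Indeed, on $G$,
\[
\frac{\hL_j(s)}{b_j(s)}\le\sum_{k\ge0:\ 2^ks\le1/a}\frac{b_j(2^ks)}{b_j(s)}\,\frac{\hZ_j(2^ks)}{\beta_j(2^ks)},
\]
and the first factors decrease geometrically by \eqref{eq:potter}.

If $(i,j)$ is tight and $\hM_i/b_i$ is moderate with exponent $\delta$, then $X_{ij}(\hM_i)/\beta_j$ is moderate. To see this, note that $b_i(s)\psi_{ij}(1/\beta_j(s))$ is bounded on $(0,1/a]$. For $H\ge1$, \eqref{eq:walk} and \eqref{eq:potter} give
\begin{align*}
\Prob\big(X_{ij}(\hM_i(s))>\beta_j(s/H^2);G\big)
&\le\Prob\big(\hM_i(s)>b_i(s/H);G\big)+c\,\frac{b_i(s/H)}{b_i(s/H^2)}\\
&\le c'H^{-\delta\gamma_i/2}.
\end{align*}
Since $\beta_j(s/H^2)\le cH^{4\gamma_j+2}\beta_j(s)$, this is a polynomial tail bound, uniform in $s$.

Finite sums of moderate processes are moderate. By Lemma~\ref{lem:graph}(iv), induction along the tight edges, using \eqref{eq:embed}, covers all active colors.
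\end{proof}

\subsection{Limit equation}
Fix $0<r_1<\dots<r_k$ and $\lambda_1,\dots,\lambda_k\in(0,\infty)^K$. On $[r_1,\infty)$, let $(u,h)$ solve
\begin{equation}\label{eq:uh}
u'=\Psi(u),\quad h_i'=\sum_j\partial_j\Psi_i(u)\,h_j,\qquad u(r_1)=V(r_1)+\lambda_1,\quad h(r_1)=V'(r_1),
\end{equation}
where $u$ also jumps by $\lambda_l$ at $r_l$ for $l\ge2$, and $h$ is continuous. The solution is global, since $\Psi$ grows at most linearly. The next lemma is the reason that the urn forgets its past within a phase.

\begin{lemma}\label{lem:limit}
As $r\to\infty$, $r^{-1-g}u(r)\to V(1)$, and the ratios $h_i(r)/V_i'(r)$, $i\in\Phi$, have a common finite limit $\Lambda$. If $k=1$, then $\Lambda\le\max_{i\in\Phi}V_i'(r_1)/\Psi_i(\lambda_1)$.
\end{lemma}
\begin{proof}
Let $W$ be the decreasing limit of the solutions of $w'=\Psi(w)$ as their positive initial values decrease to $0$. Outside $\Phi$, the live edges have no cycle and do not lead into $\Phi$. Induction, starting from the colors with no outgoing live edge, gives $W_j=0$ there. Lemma~\ref{lem:comp} on $\Phi$ then gives $W\le V$.

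By \eqref{eq:hom}, $t\mapsto r^{-1-g}u(rt)$ solves the same equation from time $r_k/r$, with an initial value tending to $0$. Comparison gives $\limsup r^{-1-g}u(r)\le W(1)\le V(1)$. Comparison also gives $u\ge V$, which proves the first claim.

Since no live edge enters $\Phi$, $h$ vanishes outside $\Phi$. Put $y_i=h_i/V_i'\ge0$ for $i\in\Phi$. Using $V_i''=\sum_{j\in\Phi}\partial_j\Psi_i(V)V_j'$ and $u\ge V$, we get
\[
y_i'\le\sum_{j\in\Phi}\widetilde q_{ij}\,(y_j-y_i),\qquad\widetilde q_{ij}=\partial_j\Psi_i(u)\,V_j'/V_i'.
\]
By \eqref{eq:hom} and the first claim, $r\widetilde q_{ij}(r)$ converges, with a positive limit on each live edge in $\Phi$. These edges make $\Phi$ strongly connected. Linear comparison shows that $\max_iy_i$ is nonincreasing, and that $y_i(2r)\le\sum_jP_{ij}(r)y_j(r)$ for stochastic matrices $P(r)$. These converge to a transition matrix of an irreducible continuous time chain, so eventually all their entries exceed some $c>0$. Thus
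\[
c\,\big(\max_iy_i(r)-\min_iy_i(r)\big)\le\max_iy_i(r)-\max_iy_i(2r)\to0,
\]
and the common limit exists.

If $k=1$, then $u'$ solves the same linear equation as $h$. Its coefficients are nonnegative, and $h(r_1)\le cu'(r_1)$ with $c=\max_{i\in\Phi}V_i'(r_1)/\Psi_i(\lambda_1)$. So $h\le cu'$ throughout. Finally, $u_i'/V_i'\to1$ on $\Phi$, by the first claim and \eqref{eq:hom}.
\end{proof}

\subsection{Convergence near explosion}
\begin{prop}\label{prop:near}
Under $\Prob_B$, the finite dimensional distributions of $(Y^\eps,U^\eps)$ converge to those of $(Y,U)$. Here $Y$ is nonincreasing and left continuous, $U(r)=\int_r^\infty Y(t)\,dt$ is finite, and
\begin{equation}\label{eq:Ylaw}
\Exp\exp\Big(-\sum_{l=1}^k\lambda_l\cdot Y(r_l)\Big)=\Lambda,
\end{equation}
with $\Lambda$ as in Lemma~\ref{lem:limit}. For $c>0$, the process $c^{1+g}Y(c\,\cdot)$ has the law of $Y$. Almost surely $Y_j(r)>0$ for all active $j$ and all $r>0$.
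\end{prop}
\begin{proof}
Put $\Xi_\eps=\exp(-\sum_l\lambda_l\cdot Y^\eps(r_l))$. Let $\GG_s$ be generated by $\zeta$ and the path of $(Z,M)$ up to time $(\zeta-s)^+$. Fix $H>r_k$. By martingale convergence, $\Prob(B\mid\GG_{H\eps})$ tends to the indicator of $B$ in $L^1$. Hence
\begin{equation}\label{eq:past}
\Exp(\Xi_\eps;B)-\Exp\big(\Exp(\Xi_\eps\mid\GG_{H\eps});B\big)\to0.
\end{equation}

Define $(u^\eps,h^\eps)$ as in \eqref{eq:uh}, with $\psi^\eps,v^\eps$ in place of $\Psi,V$. On $\{\zeta>H\eps\}$, with $y=Y^\eps(H)$, we claim that
\begin{equation}\label{eq:cond}
\Exp(\Xi_\eps\mid\GG_{H\eps})=\frac{y\cdot h^\eps(H)}{y\cdot(v^\eps)'(H)}\,\exp\big(-y\cdot(u^\eps(H)-v^\eps(H))\big).
\end{equation}
To see this, let $y_l$ be the rescaled state of the unconditioned process, started from the rescaled state $y$, after time $\eps(H-r_l)$. By repeated use of \eqref{eq:laplace}, the mean of $\exp(-\sum_l\lambda_l\cdot y_l-w\cdot y_1)$, on the event of no explosion, is $e^{-y\cdot u^\eps(H)}$, where $u^\eps$ now starts from $w+\lambda_1$. Differentiate at $w=v^\eps(r_1)$ in the direction $(v^\eps)'(r_1)$. The derivative of $u^\eps$ is $h^\eps$. Dividing by $y\cdot(v^\eps)'(H)e^{-y\cdot v^\eps(H)}$ produces the conditioning density of Proposition~\ref{prop:spine}, and gives \eqref{eq:cond}.

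The formula holds for every starting state $y$. Taking $y=\delta e_j$ and $\delta\downarrow0$ shows that $h_j^\eps(H)/(v_j^\eps)'(H)\in[0,1]$. By \eqref{eq:density}, the first factor in \eqref{eq:cond} is the average of these ratios with weights $\Prob(\hs(H\eps)=j\mid\GG_{H\eps})$. The total weight of $\Phi$ tends to $1$ in probability on $\Omega_\Phi$, since $\hs$ settles in $\Phi_\infty$ and $\Phi_\infty$ is a function of the path. Moreover $(u^\eps,h^\eps)(H)\to(u,h)(H)$, by continuous dependence of solutions on their coefficients.

For the second factor, note that $Y_j^\eps(H)=(1+o(1))H^{-1-g_j}Y_j^{H\eps}(1)$. The family $Y^{H\eps}(1)$ is tight, and $H^{-1-g}(u(H)-V(H))\to0$ as $H\to\infty$. Letting $\eps\downarrow0$ and then $H\to\infty$, the first factor thus tends to $\Lambda$ and the second to $1$, in $\Prob_B$-probability. With \eqref{eq:past} and Lemma~\ref{lem:tight}, this proves the convergence of $Y^\eps$ and \eqref{eq:Ylaw}.

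The scaling property follows from regular variation. Together with monotonicity, it shows that $Y$ is continuous in probability and has a version as stated. For active $j$ and $r<H$,
\[
\frac{\hL_j(\eps r)}{b_j(\eps)}=\int_r^HY_j^\eps(t)\,dt+\frac{\hL_j(\eps H)}{b_j(\eps)}.
\]
The integrals converge jointly with $Y^\eps$, by monotonicity. As $\hM_j/\hL_j\to1$, the last term is asymptotically $H^{-\gamma_j}U_j^{H\eps}(1)$, which is negligible as $H\to\infty$. This gives the claims about $U$.

It remains to prove positivity. In the bound of Lemma~\ref{lem:limit}, let $\lambda_1$ tend to $0$ outside $\Phi$ and then to $\infty$ on $\Phi$. This shows that, for each $r$, almost surely $Y_i(r)>0$ for some $i\in\Phi$.

Let $(i,j)$ be live and $r'<r$. If $Y_i^\eps(r)>\delta$, then, outside an event of vanishing probability, $\hM_i(\eps r')\ge\delta'b_i(\eps)$ with $\delta'=\delta(r-r')/2$. Hence $Y_j^\eps(r')\ge X_{ij}(\delta'b_i(\eps))/\beta_j(\eps)$. The right side converges in distribution to a variable with Laplace transform $e^{-\delta'\Psi_i(we_j)}$, which has no atom at $0$ by \eqref{eq:hom}. So almost surely $Y_i(r)>0$ implies $Y_j(r')>0$. Definition~\ref{def:scal}(ii) completes the proof.
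\end{proof}

\subsection{Main results}\label{sub:main}
We now return to the urn. Recall the classes and the exponents \eqref{eq:gamma}, which are computed from the indices $\alpha_{ij}$ alone.

\begin{thm}\label{thm:exp}
Under Assumptions~\ref{ass:basic} and~\ref{ass:tail}, there is a random class $\Phi_\infty$, determined by the trajectory of the urn, such that almost surely on $\Omega_\Phi=\{\Phi_\infty=\Phi\}$, for every color $j$,
\[
\frac{\log(1+N_{nj})}{\log n}\to\frac{\gamma_j}{\gamma_*},\qquad
\frac{\log(1+C_{nj})}{\log n}\to\frac{\kappa_j}{\gamma_*},\qquad
\frac{\log S_n}{\log n}\to1+\frac1{\gamma_*}.
\]
Every closed class has positive probability. On $\Omega_\Phi$, a color with $\kappa_j<1$ is almost surely drawn only finitely often.

If the rows are normally attracted, then $\Prob(\Omega_\Phi)>0$ if and only if $\Phi$ is closed, and almost surely on $\Omega_\Phi$, color $j$ is drawn infinitely often if and only if $\kappa_j\ge1$.
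\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:growth} at $s_n=\zeta-\tau_n$. Since $|\hM(s_n)|=n$, we have $n=s_n^{-\gamma_*+o(1)}$. The limits follow, as $\max_j\kappa_j=1+\gamma_*$. They determine $\gamma$, and hence $\Phi_\infty$. The statements on $\Prob(\Omega_\Phi)$ are in Lemma~\ref{lem:phase}. If $\kappa_j<1$, then $L_j$ is bounded, and so is $M_j$. If $\kappa_j>1$, then $\gamma_j>0$.

Finally, let the rows be normally attracted, let $\Phi$ be closed and let $\kappa_j=1$. Then $\gamma_i=\alpha_{ij}$ for some active $i$. Suppose that the event $B\subset\Omega_\Phi$ on which $j$ is drawn finitely often has positive probability. On $B$, the monotone function $\hZ_j$ is integrable at $0$, so $\eps\hZ_j(\eps)\to0$. But
\[
\eps\hZ_j(\eps)\ge\eps X_{ij}\big(\eps^{-\alpha_{ij}}U_i^\eps(1)\big).
\]
The right side is bounded away from $0$ in $\Prob_B$-probability, by normal attraction and Proposition~\ref{prop:near}. This is a contradiction.
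\end{proof}

For a scalable class, let $(Y,U)$ be as in Proposition~\ref{prop:near}. By positivity and scaling, $r\mapsto d\cdot U(r)$ is a continuous decreasing bijection of $(0,\infty)$. Let $\rho$ be its inverse, and put
\[
\CC(t)=Y(\rho(t)),\qquad\NN(t)=U(\rho(t)),\qquad\CC(0)=\NN(0)=0.
\]
The active coordinates are positive for $t>0$. The pair is self-similar, with index $(1+\gamma_j)/\gamma_*$ for $\CC_j$ and $\gamma_j/\gamma_*$ for $\NN_j$. Its law is specified by \eqref{eq:uh} and \eqref{eq:Ylaw}, and does not depend on the initial composition.

\begin{thm}\label{thm:law}
Let $\Phi$ be a scalable closed class, and choose $\eps_n\to0$ with $b(\eps_n)\sim n$. Condition on any event $B\subset\Omega_\Phi$ of positive probability that is determined by the trajectory $(C_n,N_n)_{n\ge0}$. Then, in the $J_1$ topology on $[0,\infty)$,
\[
\Big(\frac{C_{\lfloor nt\rfloor,j}}{\beta_j(\eps_n)},\ \frac{N_{\lfloor nt\rfloor,j}}{b_j(\eps_n)}\Big)_{j\in A}\ \Longrightarrow\ \big(\CC_j(t),\NN_j(t)\big)_{j\in A}.
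\]
Moreover,
\begin{equation}\label{eq:prop}
\Big(\frac{C_n}{S_n},\ \frac{N_n}n\Big)\ \Longrightarrow\ \Big(\frac{(d_j\CC_j(1))_j}{d\cdot\CC(1)},\ (d_j\NN_j(1))_j\Big).
\end{equation}
For normally attracted rows, the normalizations are $n^{(1+\gamma_j)/\gamma_*}$ and $n^{\gamma_j/\gamma_*}$.
\end{thm}
\begin{proof}
By the Skorohod representation theorem, we may assume that $(Y^{\eps_n},U^{\eps_n})$ converges almost surely at all rational $r$. By monotonicity it converges at all continuity points of the limit. Thus $|\hM(\eps_nr)|/n\to d\cdot U(r)$, and inversion gives $(\zeta-\tau_{\lfloor nt\rfloor})/\eps_n\to\rho(t)$. The rescaled counts therefore converge to the continuous process $\NN$, locally uniformly.

The probability that $Y$ is discontinuous at $\rho(t)$ does not depend on $t>0$, by scaling. Since $Y$ has only countably many discontinuities, Fubini's theorem shows that this probability is zero. This gives convergence of the finite dimensional distributions.

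For tightness we use the criterion of \citet{Ald}. As the paths are monotone with tight marginals, it suffices that the rescaled increments over $o(n)$ trials, following any stopping time bounded by a multiple of $n$, tend to $0$ in probability. During those trials color $i$ is drawn $o(b_i(\eps_n))$ times, in probability, by the uniform convergence of the counts. Under $\Prob$, the rows added at successive draws of $i$ after the stopping time are the next steps of $X_i$, which are i.i.d.\ with law $\mu_i$. By \eqref{eq:walk}, they add $o(\beta_j(\eps_n))$ to color $j$, in probability. The bounds carry over because $\Prob_B\le\Prob/\Prob(B)$.

Finally, $b_j(\eps_n)/n\to d_j$, and the inactive colors are negligible. Hence $(\eps_n/n)C_n$ and $N_n/n$ converge jointly to $(d_j\CC_j(1))_j$ and $(d_j\NN_j(1))_j$, which gives \eqref{eq:prop}.
\end{proof}

\begin{cor}
If the rows are normally attracted, then $(C_n/S_n,N_n/n)$ converges in distribution, without conditioning. The limit depends on the initial composition only through the probabilities of the closed classes. In case (c) of Proposition~\ref{prop:scal}, it also converges in distribution. The limit then has positive coordinates and does not depend on the initial composition.
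\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:scal} with Theorems~\ref{thm:exp} and~\ref{thm:law}.
\end{proof}

The last theorem decides when a law of large numbers survives. For $i\in A$, put $\widetilde\xi_i=(d_j\xi_{ij})_j$. It describes what the draws of color $i$ contribute on the scale of the whole urn.

\begin{thm}\label{thm:dich}
Let $\Phi$ be a scalable closed class.
\begin{enumerate}[(i)]
\item If there is a nonrandom probability vector $\pi$ such that every $\widetilde\xi_i$ is almost surely a multiple of $\pi$, then $C_n/S_n\to\pi$ in probability on $\Omega_\Phi$.
\item Otherwise, the limit of $C_n/S_n$ in \eqref{eq:prop} is nondegenerate, and almost surely on $\Omega_\Phi$ the sequence $C_n/S_n$ does not converge.
\end{enumerate}
\end{thm}
\begin{proof}
For $i\in A$, the walk $(\eps_n/n)X_i(tb_i(\eps_n))$ converges to a L\'evy process whose value at time $1$ is $\widetilde\xi_i$. It has no drift. Indeed, if $d_j>0$, then $\Psi_i(we_j)=\Psi_i(e_j)w^{\gamma_i/(1+\gamma_*)}$, which is sublinear. Let $\nu_i$ be its L\'evy measure.

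In case (i), let $\phi$ be any linear functional with $\phi(\pi)=0$. The image under $\phi$ of each rescaled walk tends to $0$ in probability, locally uniformly. The variables $N_{ni}/b_i(\eps_n)$ are tight on $\Omega_\Phi$, and the inactive rows are negligible. So $(\eps_n/n)\phi(C_n)\to0$, and the limit proportion in \eqref{eq:prop} is $\pi$.

Conversely, suppose that the limit proportion is a constant $\pi$, and let $\phi(\pi)=0$. By self-similarity and right continuity, $(d_j\CC_j(t))_j$ is a multiple of $\pi$ for all $t$. The $J_1$ convergence gives $(\eps_n/n)\max_{m\le nt}|\phi(C_m)|\to0$ in probability on $\Omega_\Phi$, for every $t$. Since $\NN_i(t)\to\infty$, for any $H$ and $\delta>0$ the following holds with conditional probability tending to $1$: none of the first $Hb_i(\eps_n)$ steps $x$ of $X_i$ has $(\eps_n/n)|\phi(x)|>\delta$. The vague convergence in Subsection~\ref{sub:useful} then gives
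\[
\Prob(\Omega_\Phi)\le\exp\big(-H\,\nu_i\{|\phi|>\delta\}\big).
\]
Let $H\to\infty$ and $\delta\downarrow0$. We find that $\nu_i$ is carried by the multiples of $\pi$, so we are in case (i).

Finally, suppose that $C_n/S_n$ converges on a part of $\Omega_\Phi$ of positive probability. For any $\delta>0$, its limit lies in a fixed closed ball of radius $\delta$ on some event $B$ of positive probability. The limit law in Theorem~\ref{thm:law} does not depend on $B$, and so is carried by that ball. As $\delta$ is arbitrary, the law is degenerate. This proves (ii).
\end{proof}

We close with three urns of two colors. In each, the random entries are independent, and ``index $\alpha$'' means a tail asymptotic to a positive constant times $x^{-\alpha}$.

\begin{example}[Several winners]
Let $R_{12}=R_{21}=1$, and let $R_{ii}$ have index $\alpha_i$, where $0<\alpha_2\le\alpha_1<1$. With $t_i=\alpha_i/(1-\alpha_i)$, we get $\theta_2=t_2$ and $\theta_1=\min(t_1,1+t_2)$. The class $\{2\}$ is always closed, and $\{1\}$ is a closed class exactly when $t_1<1+t_2$. Almost surely, the proportion of one color tends to $1$. Color $1$, which has the larger index, wins with positive probability if and only if
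\[
\frac1{1-\alpha_1}-\frac1{1-\alpha_2}<1.
\]
If color $i$ wins, the other color is drawn $n^{2-1/\alpha_i+o(1)}$ times when $\alpha_i\ge1/2$. It is drawn only finitely often if and only if $\alpha_i<1/2$.
\end{example}

\begin{example}[A winner outside the phase]
Let $R_{21}=1$ and $R_{22}=0$. Let $R_{11}$ have index $1/2$, and let $R_{12}$ have index $\alpha\in(1/3,1/2)$. Then $\theta=(1,2)$, the only class is $\{1\}$, and $\gamma=(1,1/\alpha-1)$. The growth is driven by color $1$ reinforcing itself. Yet $\gamma_2>\gamma_1$, so the proportion of color $2$ tends to $1$ almost surely.
\end{example}

\begin{example}[An explicit limit law]
Let $R_{11}=R_{22}=0$, and let $R_{12}$ and $R_{21}$ have the same law, of index $\alpha<1$. With a finite mean, the proportions would tend to $1/2$. Here, by Theorem~\ref{thm:dich}, they almost surely do not converge.

Put $I_1(y)=\int_0^y(z_2+X_{12}(\Pi_1(x)))\,dx$, and define $I_2$ symmetrically. Then $I_1(L_1(t))=I_2(L_2(t))$, since both sides have derivative $Z_1Z_2$. For $0<q<1$ and large $n$, at the time when $L_1+L_2=n$, we therefore have $L_1\le qn$ exactly when $I_1(qn)\ge I_2((1-q)n)$. The processes $I_1,I_2$ are independent, and
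\[
\Exp e^{-\lambda I_1(y)}=\exp\Big(-\lambda z_2y-\int_0^y\psi_{12}(\lambda x)\,dx\Big)
\]
shows that $y^{-1-1/\alpha}I_i(y)$ has a positive $\alpha$-stable limit. Since $M_i/L_i\to1$, the variable $(N_{n1}/N_{n2})^{1+1/\alpha}$ converges in distribution to the ratio of two independent copies of this limit. By the classical formula for that ratio \citep{Lam}, $(N_{n1}/N_{n2})^{1+\alpha}$ has the limit density
\[
\frac{\sin\pi\alpha}{\pi\alpha}\,\frac1{y^2+2y\cos\pi\alpha+1},\qquad y>0.
\]
\end{example}

\end{document}
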